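\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{The duality gap of piecewise multilinear extensions:\\ parallel uncrossing and sharp min-max inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jost and Zhang proved a min-max equality for the quotient of the piecewise bilinear extensions of two set functions $f$ and $g$. They assume either that $f/g$ has a discrete saddle point, or that $g$ is modular and $f$ is submodular--supermodular. We remove both assumptions by bounding the duality gap of an arbitrary pair. Our results are the following.
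\begin{enumerate}[(1)]
\item On ground sets of sizes $n$ and $m$, the gap is $O(\eps_1\log n+\eps_2\log m)$, where $\eps_1$ and $\eps_2$ measure the failure of submodularity and supermodularity. This order is optimal for $n=m$. For modular $g$ we determine the optimal order for all $n,m$, namely $(\eps_1+\eps_2)\log\min\{n,m\}$. We also prove a converse to the theorem of Jost and Zhang, and a multilinear inequality of optimal order.
\item Every family of subsets of an $n$-element set, with arbitrary nonnegative real weights, can be uncrossed exactly into a chain in $O(\log n)$ parallel rounds. This is our main tool, and its order is also optimal.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Lov\'asz \cite{Lovasz}, a set function is submodular exactly when its piecewise linear extension is convex. This makes convex duality available for combinatorial problems. Jost and Zhang \cite{JZ} carried the idea over to saddle point problems in which both players choose sets. Problems with one set variable and one continuous variable have been studied by Adibi, Mokhtari and Hassani \cite{AMH} and by Farzin et al.\ \cite{FPBSS}, again under a submodularity assumption.

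The min-max theorems of \cite{JZ} do not apply once their hypotheses fail, however slightly. The purpose of this paper is to find out how large the duality gap can then be.

Throughout, logarithms are to base $2$, and $C$ denotes absolute constants. Set functions vanish when one of their arguments is empty, and `positive' refers to nonempty arguments.

Let $\#V_1=n$ and $\#V_2=m$. The \textbf{piecewise bilinear extension} of $f:\power(V_1)\times\power(V_2)\to\R$ is
\[
f^Q(x,y)=\int_0^\infty\!\!\int_0^\infty f(\{x>s\},\{y>t\})\,ds\,dt,\qquad x\in\R^n_{\ge0},\ y\in\R^m_{\ge0}.
\]
Let $g\ge0$ be a second such function, let $\R_+=(0,\infty)$, and put
\[
v^+=\inf_{x\in\R^n_{\ge0}\setminus\{0\}}\ \sup_{y\in\R^m_+}\frac{f^Q(x,y)}{g^Q(x,y)},\qquad
v^-=\sup_{y\in\R^m_+}\ \inf_{x\in\R^n_{\ge0}\setminus\{0\}}\frac{f^Q(x,y)}{g^Q(x,y)}.
\]
The quotient is defined on this domain exactly when $g(A,V_2)>0$ for all $A\ne\varnothing$, which we always assume. Then $-\infty<v^-\le v^+\le+\infty$. Theorem 1.1 of \cite{JZ} gives $v^+=v^-$ in two cases:
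\begin{itemize}
\item[(a)] $g$ is positive and $f/g$ has a saddle point;
\item[(b)] $g$ is modular in each component, with $g(\{i\},V_2),\,g(V_1,\{j\})>0$ for all $i,j$, and $f$ is submodular in the first component and supermodular in the second.
\end{itemize}

\medskip
\noindent\textbf{Connections with saddle point problems}
\smallskip

We introduce one quantity that measures the failure of (b) and one that measures the failure of (a). Write $h_\lambda=f-\lambda g$, and fix an interval $I$ containing $[v^-,v^+]\cap\R$. If $g$ is positive, the interval between the discrete max-min and min-max values of $f/g$ is a valid choice.

\begin{defn}[defects]\label{def:defect}
A set function $\varphi$ is \emph{submodular up to} $\psi$ if, for all $A,A'$,
\[
\varphi(A\cup A')+\varphi(A\cap A')\le\varphi(A)+\varphi(A')+\psi(A\cup A')+\psi(A\cap A').
\]
The \emph{defects} of $(f,g)$ are the least $\eps_1,\eps_2\ge0$ such that, for all $\lambda\in I$ and all $A,B$, the function $h_\lambda(\cdot,B)$ is submodular up to $\eps_1g(\cdot,B)$ and the function $-h_\lambda(A,\cdot)$ is submodular up to $\eps_2g(A,\cdot)$.
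\end{defn}

We consider only finite defects. Finiteness is automatic if $g$ is positive and $I$ is bounded. If $g$ is modular in each component, then $\lambda$ cancels and $I$ plays no role. If $g$ is also positive, then
\begin{equation}\label{eq:eps-modular}
\eps_1=\max_{A,A',B\ne\varnothing}\frac{f(A\cup A',B)+f(A\cap A',B)-f(A,B)-f(A',B)}{g(A,B)+g(A',B)}.
\end{equation}

\begin{defn}[families and cells]
A \emph{family} on $V$ is a function $p:\power(V)\setminus\{\varnothing\}\to[0,\infty)$. Set functions are extended linearly to families, so that $h(p,B)=\sum_Ap(A)h(A,B)$. Nonzero families $p,q$ form a \emph{mixed saddle point} if there is $v\in\R$ with
\[
h_v(p,B)\le0\le h_v(A,q)\qquad\text{for all }A,B.
\]
Partition the points covered by $\supp p$ according to the sets of $\supp p$ that contain them. The classes are the \emph{cells} of $p$, and $\nu(p)$ denotes their number.
\end{defn}

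For positive $g$ a mixed saddle point always exists, since the value of the matrix game $h_\lambda$ is continuous in $\lambda$ and changes sign.

\begin{theorem}\label{thm:main}
For every pair $(f,g)$,
\begin{equation}\label{eq:main}
v^+\le v^-+C(\eps_1\log n+\eps_2\log m).
\end{equation}
If $g$ is positive and $(p,q)$ is a mixed saddle point, then $n$ and $m$ may be replaced by $\nu(p)\le n$ and $\nu(q)\le m$.
\end{theorem}

The two cases of \cite[Theorem 1.1]{JZ} correspond to the two factors of the error terms. In case (a) we have $\nu(p)=\nu(q)=1$, and in case (b) we have $\eps_1=\eps_2=0$. The gap can also be bounded in terms of the smaller ground set alone.

\begin{theorem}\label{thm:min}
Let $N=\min\{n,m\}$. If $g$ is modular, or merely supermodular, in each component, then
\[
v^+\le v^-+C(\eps_1+\eps_2)\log N.
\]
For arbitrary $g$, the same holds with $\log^2N$ in place of $\log N$.
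\end{theorem}

The next result shows that the logarithm is needed, and that the defects also bound the gap from below once modular perturbations are allowed.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(i)]
\item Let $g(A,B)=\#A\cdot\#B$. For all $n,m$ and all $\alpha,\beta\ge0$ there is $f$ with $\eps_1\le\alpha$, $\eps_2\le\beta$ and $v^+-v^-\ge(\alpha+\beta)\log\min\{n,m\}$.
\item Let $n=m$, and let $g$ be positive and modular in each component. Then for every $f$,
\[
\max\{\eps_1,\eps_2\}\le\sup_c\big(v^+(f+c,g)-v^-(f+c,g)\big)\le C(\eps_1+\eps_2)\log n,
\]
where $c$ runs over the functions that are modular in each component. In particular, the min-max equality holds for all pairs $(f+c,g)$ if and only if $f$ satisfies (b).
\end{enumerate}
\end{theorem}

\medskip
\noindent\textbf{Connections with games between teams}
\smallskip

Now let $\#V=n$, and let $f,g$ be functions of $A=(A_1,\dots,A_k)\in\power(V)^k$ and $B=(B_1,\dots,B_l)\in\power(V)^l$, with $g$ positive. The \textbf{piecewise multilinear extension} $f^M$ is defined like $f^Q$, with one integral for each component. We define $v^\pm$ from $f^M/g^M$, minimizing over the first $k$ vectors and maximizing over the last $l$. Theorem 1.2 of \cite{JZ} gives $v^+=v^-$ when $f/g$ has a saddle point.

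Definition \ref{def:defect}, applied to one component with the others fixed, gives defects $\eps_1,\dots,\eps_{k+l}$. These alone cannot control the gap. Indeed, componentwise modular pairs include all zero-sum games between two teams, which can have a large gap (Schulman and Vazirani \cite{SV}). So we also measure the interaction between components. Fix $\omega(A)=\prod_i\omega_i(A_i)$ with positive factors, for instance $\omega_i(A_i)=\#A_i$. Let $\eta_1$ be the least $\eta\ge0$ such that
\begin{equation}\label{eq:exchange}
\frac{h_{\lambda+\eta}(\tilde A,B)}{\omega(\tilde A)}+\frac{h_{\lambda+\eta}(\tilde A',B)}{\omega(\tilde A')}\le
\frac{h_\lambda(A,B)}{\omega(A)}+\frac{h_\lambda(A',B)}{\omega(A')}
\end{equation}
for all $\lambda\in I$ and all $B$, whenever $\tilde A,\tilde A'$ arise from tuples $A,A'$ of nonempty sets by swapping $A_i$ with $A_i'$ for some of the indices $i$. Define $\eta_2$ in the same way for the tuples $B$, with $\lambda-\eta$ and the opposite inequality. Mixed saddle points are now pairs of weight functions on tuples.

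\begin{theorem}\label{thm:multi}
For every $f$ and every positive $g$,
\begin{equation}\label{eq:multi}
v^+-v^-\le C\sum_{i=1}^{k+l}\eps_i\log n+\eta_1\lceil\log k\rceil+\eta_2\lceil\log l\rceil .
\end{equation}
Given a mixed saddle point, $n$ may be replaced in the $i$-th term by the number $\nu_i$ of cells of the $i$-th marginal. At the same time, $k$ and $l$ may be replaced inside the logarithms by $k'=\max\{1,\#\{i\le k:\nu_i>1\}\}$ and $l'=\max\{1,\#\{i>k:\nu_i>1\}\}$.

For $k=l\le n$ and any prescribed bounds on the defects, \eqref{eq:multi} is attained up to an absolute factor.
\end{theorem}

At a discrete saddle point all these logarithms vanish, and we recover the equality of \cite[Theorem 1.2]{JZ}.

\medskip
\noindent\textbf{Connections with uncrossing and approximate submodularity}
\smallskip

Let $[A]$ be the family with weight $1$ on $A$ and $0$ elsewhere, and let $[\varnothing]=0$. The \emph{load} of a family $p$ is the vector $\sum_Ap(A)\one_A$. For $x\in\R^n_{\ge0}$, the unique family with load $x$ that is supported on a chain is
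\[
\ch{x}=\int_0^\infty[\{x>t\}]\,dt .
\]
Thus the Lov\'asz extension is $\varphi^L(x)=\varphi(\ch x)$, and $f^Q(x,y)=f(\ch x,\ch y)$. A \emph{round} of uncrossing is a replacement
\[
\sum_iw_i\big([A_i]+[A_i']\big)\ \longmapsto\ \sum_iw_i\big([A_i\cup A_i']+[A_i\cap A_i']\big),\qquad w_i\ge0.
\]
We allow $A_i=A_i'$, so part of the weight may stay where it is.

\begin{theorem}\label{thm:uncross}
Every family on $n$ points with load $x$ can be turned into $\ch x$ in at most $C\log n$ rounds.
\end{theorem}

The family of all singletons needs at least $\log n$ rounds, since a round at most doubles the size of the largest set. Hurkens, Lov\'asz, Schrijver and Tardos \cite{HLST} bounded the number of sequential uncrossing steps by a polynomial in $n$ and the number of sets; see Karzanov \cite{Karzanov} and Hirai \cite{Hirai} for generalizations. For integer weights with sum $M$, the sorting network of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} gives $O(\log M)$ rounds. The difficulty in Theorem \ref{thm:uncross} is to remove all dependence on the weights and still reach the chain exactly. Exactness matters because a small remaining weight can carry arbitrarily large values of $f$ and $g$.

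\begin{remark}
Suppose that $\varphi(A\cup A')+\varphi(A\cap A')\le\varphi(A)+\varphi(A')+\eps$ for all $A,A'$. On a family of total weight at most $1$, a round increases $\varphi$ by at most $\eps/2$. So by Theorem \ref{thm:uncross}, $\varphi^L$ is within $C\eps\log n$ of the convex closure of $\varphi$ on $[0,1]^n$. This matches the logarithmic stability bound for convex functions \cite{HU,Cholewa}. In contrast, Chierichetti, Dasgupta and Kumar \cite{CDK} showed that $\varphi$ can be at distance $\Omega(\eps\sqrt n)$ from every submodular function. The idea of recombining sets along a network to control such errors appears in the work of Kalton and Roberts \cite{KR} on nearly additive functions.
\end{remark}

\section{Uncrossing theory for weighted families}\label{sec:uncross}

In this section $V=\{1,\dots,n\}$ with $n\ge2$, and
\[
Q=2n^{10}.
\]
We add a point $0$ that lies in no set, put $V_0=V\cup\{0\}$, and give every vector the value $0$ there. A set $A$ \emph{separates} the ordered pair $(u,v)$ if $u\in A$ and $v\in V_0\setminus A$. Only $n^2$ ordered pairs can be separated. Put
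\[
d_p(u,v)=\sum_{A\text{ separates }(u,v)}p(A),\qquad c_p(u,v)=\min\{d_p(u,v),d_p(v,u)\}.
\]
We write $p\to_rq$ if $q$ is obtained from $p$ in $r$ rounds. We write $p\Rightarrow q$ if this holds with $r\le C\log n$, where $C$ depends only on the place in the argument. This relation will be composed only a bounded number of times.

\subsection{Rounds and sorting networks}

We collect some elementary facts. Let $p$ have load $x$.
\begin{enumerate}[(F1)]
\item The set $\{(p,q):p\to_rq\}$ is a closed convex cone containing all pairs $(p,p)$. For $r=1$ it is finitely generated, and compositions of polyhedral relations are polyhedral. In particular, processes can be scaled and run in parallel.
\item A round preserves the load and increases no value $d_p(u,v)$.
\item Since $d_p(u,v)-d_p(v,u)=x_u-x_v$, we have $d_p(u,v)=c_p(u,v)+(x_u-x_v)_+$. Moreover, $c_p\equiv0$ if and only if $p=\ch x$.
\item We have $p\to_{n^2}\ch x$. Indeed, one round makes a given $c_p(u,v)$ zero, by matching sets that separate $(u,v)$ with sets that separate $(v,u)$. By (F2) it stays zero.
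\item The family $p$ is a convex combination of families with load $x$ and at most $n$ sets, namely of the vertices of the polytope of all families with load $x$.
\end{enumerate}

We use the following theorem of \cite{AKS}. For every $M\ge2$ there is a fixed sequence of $O(\log M)$ layers, each consisting of operations $(a,b)\mapsto(\max\{a,b\},\min\{a,b\})$ on disjoint pairs of positions, that sorts every list of $M$ real numbers.

\begin{lemma}\label{lem:sort}
Let $p$ have load $x$. If its weights are multiples of $\delta>0$ with sum at most $M\delta$, where $M\ge2$, then $p\to_r\ch x$ with $r=O(\log M)$.
\end{lemma}

\begin{proof}
Write $p=\delta\sum_i[A_i]$ and run the sorting network on the sets $A_i$, with union and intersection in place of maximum and minimum. Each layer is a round. For each point $u$ the list $(\one_{A_i}(u))_i$ gets sorted, so the final sets are nested.
\end{proof}

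We refer to this operation as \emph{sorting} $p$. Next we measure how much of a fixed family $p$ is needed to produce another family $H$. Put
\[
\tau(S)=\min\{d_p(u,v):S\text{ separates }(u,v)\},\qquad
\|H\|_p=\sum_{S\in\supp H}\frac{H(S)}{\tau(S)}\in[0,\infty].
\]

\begin{lemma}\label{lem:produce}
\begin{enumerate}[(i)]
\item If $n^2\|H\|_p\le\alpha<\infty$, then $\alpha p\Rightarrow H+p'$ for some family $p'$.
\item If $d_J\le\theta d_p$, then $\|J\|_p\le n^2\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (F1) it suffices to treat $H=[S]$ and $\alpha=n^2/\tau(S)$. Assign one copy of $p/\tau(S)$ to each pair $(u,v)$ separated by $S$. This copy contains a subfamily of total weight $1$ whose sets all separate $(u,v)$. The sum of these subfamilies is a convex combination of families $\sum_{(u,v)}[A_{uv}]$ in which $A_{uv}$ separates $(u,v)$. For each of them,
\[
S=\bigcup_{u\in S}\ \bigcap_{v\in V_0\setminus S}A_{uv}.
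\]
Evaluating this formula along binary trees produces $[S]$ in at most $2\lceil\log n\rceil$ rounds.

(ii) Every $S\in\supp J$ has $\tau(S)>0$. Assign it to a pair attaining $\tau(S)$. The sets assigned to $(u,v)$ contribute at most $d_J(u,v)/d_p(u,v)\le\theta$.
\end{proof}

\subsection{Approximate uncrossing}

The next two lemmas have relative error $1/Q$ on all scales at once, however far apart the weights are.

\begin{lemma}\label{lem:cross}
For every $p$ there is $q$ with $p\Rightarrow q$ and $c_q\le c_p/Q$.
\end{lemma}

\begin{proof}
We first describe a \emph{pass}. Let $p$ have $s\le Q/4$ sets, and let $\cJ$ be a finite set of integers with mutual distances at least $4$. For $j\in\cJ$, put $\bar p^j=\min\{p,Q^{j+4}\}$. Let $p^j$ be obtained by rounding the weights of $\bar p^j-\min\{p,Q^j\}$ down to multiples of $Q^j$. Then
\[
\sum_{j\in\cJ}p^j\le p,\qquad 0\le\bar p^j-p^j\le2Q^j .
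\]
Sort all $p^j$ in parallel, using Lemma \ref{lem:sort} with $M=Q^5$. This gives $p\Rightarrow q$, where $q$ has at most $s+n\,\#\cJ$ sets. We claim that for $j\in\cJ$,
\begin{equation}\label{eq:pass}
\text{if }c_p(u,v)\le Q^{j+4},\quad\text{then }c_q(u,v)\le Q^{j+1}.
\end{equation}
We may assume $c_p(u,v)=d_p(u,v)$. Then $\bar p^j=p$ on the sets separating $(u,v)$, so $d_{p-p^j}(u,v)\le2sQ^j$. Also
\[
d_{p^j}(v,u)\ge\min\{d_p(v,u),Q^{j+4}\}-2sQ^j\ge d_{p^j}(u,v)-2sQ^j .
\]
By (F3), the chain obtained from $p^j$ therefore separates $(u,v)$ with weight at most $2sQ^j$. The rest of $q$ comes from $p-p^j$. So (F2) gives $d_q(u,v)\le4sQ^j\le Q^{j+1}$, which proves \eqref{eq:pass}.

By (F3), $c_p$ is affine in $p$ when the load is fixed. By (F5) we may thus assume that $p$ has at most $n$ sets. For every pair with $c_p(u,v)>0$, take the multiple $j$ of $4$ with $Q^j<c_p(u,v)\le Q^{j+4}$, and let $\cJ$ be the set of these $j$. A pass with $\cJ$ reduces the value at this pair to at most $Q^{j+1}$, and it leaves at most $n+n^3\le Q/4$ sets. A second pass, with $\cJ-2$, reduces the value to at most $Q^{j-1}<c_p(u,v)/Q$.
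\end{proof}

\begin{lemma}\label{lem:most}
For every $p$ with load $x$ there is $q$ with $p\Rightarrow q$ and $q\ge(1-1/Q)\ch x$.
\end{lemma}

\begin{proof}
Put $\gamma=\ch x$ and $\cL_j=\{L:Q^{j-1}<\gamma(L)\le Q^j\}$. It suffices to produce weight $(1-1/Q)\gamma(L)$ on all $L\in\cL_j$ with $j$ in one residue class modulo $6$. Indeed, we can then set exactly this weight aside. The chain of the remaining load agrees with $\gamma$ on all other level sets, so the other five classes can be treated in turn.

Fix the residue class. By (F5), assume that $p$ has at most $n$ sets. Let $p^j$ be the part of $p$ consisting of the sets with weights in $(Q^{j-3},Q^{j+3}]$.

\smallskip
\noindent\textbf{Claim.} For each $j$ there is $H_j$ with $\|H_j\|_p\le4n^3Q^{-2}$ such that $p^j+H_j\Rightarrow q^j$, where $q^j(L)\ge(1-(n+1)Q^{-2})\gamma(L)$ for all $L\in\cL_j$.
\smallskip

The lemma follows from the claim. At most $n$ of the $\cL_j$ are nonempty, and the parts $p^j$ for $j$ in our class are disjoint. By Lemma \ref{lem:produce}, all the $H_j$ that we need can be produced from $4n^6Q^{-2}p$. So we run the processes in parallel, starting from $(1+4n^6Q^{-2})p$, and rescale. The relative loss is at most $(4n^6+n+1)Q^{-2}\le1/Q$.

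To prove the claim, scale $p$ so that $j=0$, and put $\delta=Q^{-3}$. Call a set $A$ \emph{heavy} if $p(A)>Q^3$. Let
\[
b=\sum_{L:\,\gamma(L)>Q^2}\one_L .
\]
If $b_u>b_v$, then $x_u-x_v>Q^2$. If $b_u=b_v$, then $|x_u-x_v|\le nQ^2$. Partition $V_0$ into \emph{clusters}: two points are in the same cluster if they have the same value of $b$ and lie in the same heavy sets. The set $\{b=0\}$ contains $0$ and meets no heavy set, so it is a single cluster.

Call a vector $\psi$ \emph{admissible} if it is constant on clusters and $\psi_u\ge\psi_v$ whenever $b_u>b_v$. Since $\psi_0=0$, such a vector is nonnegative. It satisfies
\begin{equation}\label{eq:admissible}
\|\ch\psi\|_p\le Q^{-2}\max\psi .
\end{equation}
To see this, let $\psi_u>\psi_v$. If $b_u>b_v$, then $d_p(u,v)\ge x_u-x_v>Q^2$. Otherwise $b_u=b_v$ and a heavy set separates $(u,v)$ or $(v,u)$, so $d_p(u,v)\ge Q^3-nQ^2\ge Q^2$. Hence $\tau\ge Q^2$ on the support of $\ch\psi$, which gives \eqref{eq:admissible}.

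For $L\in\cL_0$, let $\gamma'(L)$ be $\gamma(L)-n\delta$ rounded down to a multiple of $\delta$. Then $\gamma'(L)\ge(1-(n+1)Q^{-2})\gamma(L)$. Put $y=\sum_{L\in\cL_0}\gamma'(L)\one_L$, so that $0\le y\le n$. We produce $\ch y$ by three sortings. In each of them the weights are multiples of $\delta$ with sum at most $Q^4$.

\smallskip
\noindent\emph{Step 1: the correct order inside each cluster.} Round the weights of $p^0$ down to multiples of $\delta$ and sort, obtaining a chain $\ch{x'}$. The vector $x-x'$ is the load of the heavy sets plus a vector with entries in $[0,n\delta]$. So $x'_u-x'_v\ge x_u-x_v-n\delta$ for $u,v$ in the same cluster. If also $y_u>y_v$, then $x_u-x_v\ge y_u-y_v+n\delta$. Now keep only the subfamily $\ch\xi=\min\{\ch{x'},n\}$. Then $0\le\xi\le n^2$, and
\begin{equation}\label{eq:xi}
\xi_u-\xi_v\ge\min\{x'_u-x'_v,n\}\ge y_u-y_v
\end{equation}
whenever $u,v$ lie in the same cluster and $y_u>y_v$.

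\smallskip
\noindent\emph{Step 2: pulling the clusters apart.} List the clusters as $X_0,X_1,\dots$ with $b$ nondecreasing, and let $\rho=i$ on $X_i$. The vector $n^2\rho$ is admissible and at most $n^3$. Sort $\ch\xi+\ch{n^2\rho}$ to get $\ch{\xi+n^2\rho}$.

Say that $L\in\cL_0$ \emph{cuts} $X_i$ if $X_i\cap L$ and $X_i\setminus L$ are both nonempty, and in that case put $S_{i,L}=\{\rho>i\}\cup(X_i\cap L)$. Since $0\le\xi\le n^2$, and by \eqref{eq:xi}, the weight of $S_{i,L}$ in $\ch{\xi+n^2\rho}$ is
\[
\min_{X_i\cap L}\xi-\max_{X_i\setminus L}\xi\ \ge\sum_{L'\in\cL_0:\ X_i\cap L'=X_i\cap L}\gamma'(L').
\]
The set $S_{i,L}$ determines $i$ and $X_i\cap L$. Therefore
\[
p':=\sum_{(i,L):\ L\text{ cuts }X_i}\gamma'(L)\,[S_{i,L}]\ \le\ \ch{\xi+n^2\rho}.
\]

\smallskip
\noindent\emph{Step 3: putting the clusters back.} The total weight of $p'$ is at most $n^2$, so its load $y'$ satisfies $0\le y'\le n^2$. On $X_i$, both $y$ and $y'$ differ by a constant from $\sum_{L\text{ cuts }X_i}\gamma'(L)\one_L$. Hence $\psi=y-y'+2n^2b$ is admissible, and $\psi\le3n^3$. Sorting $p'+\ch\psi$ gives
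\[
\ch{y+2n^2b}=\ch y+2n^2\ch b\ge\ch y .
\]
The equality holds because $\ch y$ and $\ch b$ are both supported on the chain $\supp\gamma$.

\smallskip
Besides $p^0$, we have used only $H_0=\ch{n^2\rho}+\ch\psi$. By \eqref{eq:admissible}, $\|H_0\|_p\le4n^3Q^{-2}$. This proves the claim.
\end{proof}

\begin{cor}\label{cor:approx}
If $p$ has load $x$, then $p\Rightarrow(1-1/Q)\ch x+J$ for a family $J$ with load $x/Q$ and $d_J\le d_p/Q$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:cross} and then Lemma \ref{lem:most}. The result $q=(1-1/Q)\ch x+J$ satisfies $c_q\le c_p/Q$ by (F2). By (F3), $d_J(u,v)=c_q(u,v)+(x_u-x_v)_+/Q\le d_p(u,v)/Q$.
\end{proof}

\subsection{Absorption and exact uncrossing}

We remove the remainder $J$ by preparing in advance a family that can absorb it, in the spirit of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. The point is that a long uncrossing process takes a single round if all its intermediate stages are already available.

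Fix $p$ with load $x$. Let $\gamma=\ch x$ and $\cL=\supp\gamma$, and let $\cK$ be the convex cone spanned by the vectors $\one_L$, $L\in\cL$. For $z\in\cK$, the family $\ch z$ is supported on $\cL$.

\begin{lemma}\label{lem:absorb}
Let $J$ be a family with load in $\cK$ and $d_J\le\theta d_p$. Then there are families $Z,p',q$ such that
\[
n^{10}\theta\,p\Rightarrow Z+p',\qquad J+Z\Rightarrow q,
\]
where the load of $p'$ lies in $\cK$ and $q$ is supported on $\cL$.
\end{lemma}

\begin{proof}
By (F4) there is a sequence $J=J_0\to_1J_1\to_1\dots\to_1J_D$ with $D=n^2$, where $J_D$ is supported on $\cL$. Put $W=J_1+\dots+J_{D-1}$. Running all these rounds at the same time gives
\begin{equation}\label{eq:pipeline}
J+W\to_1W+J_D .
\end{equation}
By (F2) and Lemma \ref{lem:produce}(ii), $\|W\|_p\le n^4\theta$.

We complete each $S\in\supp W$ to a small family with load in $\cK$. Put $\sigma=\tau(S)/(n+1)>0$ and
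\[
b=b^S=\sum_{L:\,\gamma(L)\ge\sigma}\one_L,\qquad\psi=b-\one_S .
\]
If $b_u=b_v$, then $|x_u-x_v|\le n\sigma$. For $u\in S$ we have $x_u=d_p(u,0)\ge(n+1)\sigma$, and so $b_u\ge1$. Thus $\psi$ takes values in $\{0,\dots,n\}$.

Suppose $\psi_u>\psi_v$. Then $b_u\ge b_v$. If $b_u>b_v$, then $d_p(u,v)\ge x_u-x_v\ge\sigma$. If $b_u=b_v$, then $S$ separates $(v,u)$, and $d_p(u,v)\ge\tau(S)-n\sigma=\sigma$. Consequently $Z_S=[S]+\ch\psi$ has load $b^S$, has integer weights with sum at most $n+1$, and satisfies
\[
\|Z_S\|_p\le\frac{(n+1)^2}{\tau(S)},\qquad Z_S\Rightarrow\ch{b^S},\qquad\frac{n+1}{\tau(S)}\,x-b^S\in\cK .
\]

Let $Z=\sum_SW(S)Z_S$. Since $Z\ge W$, \eqref{eq:pipeline} gives
\[
J+Z\to_1Z+J_D\Rightarrow\sum_SW(S)\ch{b^S}+J_D=:q .
\]
Moreover $n^2\|Z\|_p\le n^6(n+1)^2\theta\le n^{10}\theta$, so Lemma \ref{lem:produce}(i) gives $n^{10}\theta p\Rightarrow Z+p'$. The load of $p'$ is $n^{10}\theta x-\sum_SW(S)b^S$. It lies in $\cK$ because $(n+1)\|W\|_p\le n^{10}\theta$.
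\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncross}]
The case $n=1$ is trivial. For $n\ge2$ we construct families $p_0=p,p_1,p_2,\dots$ with loads in $\cK$ and $d_{p_i}\le2^{-i}d_p$.

Corollary \ref{cor:approx} turns $p_i$ into a family supported on $\cL$ plus a remainder $J_i$, whose load is in $\cK$ and which satisfies $d_{J_i}\le2^{-i}d_p/Q$. Apply Lemma \ref{lem:absorb} to $J_i$, with the original family $p$ and $\theta=2^{-i}/Q$. Since $Q=2n^{10}$, we obtain families $Z_i,p_{i+1},q_i$ with
\[
2^{-i-1}p\Rightarrow Z_i+p_{i+1},\qquad p_i+Z_i\Rightarrow q_i,\qquad\supp q_i\subset\cL .
\]
The load of $p_{i+1}$ is in $\cK$, and $d_{p_{i+1}}\le2^{-i-1}d_p$ by (F2).

Although these families are defined one after another, each $Z_i+p_{i+1}$ is produced directly from $p$. So the processes can be run in parallel. For every $t$,
\[
(2-2^{-t})p\ \Rightarrow\ \sum_{i<t}(p_i+Z_i)+p_t\ \Rightarrow\ \sum_{i<t}q_i+p_t ,
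\]
with a number of rounds that does not depend on $t$. As $t\to\infty$, we have $p_t\to0$, and the sums $\sum_{i<t}q_i$ increase and stay bounded. By the closedness in (F1), $2p\Rightarrow\sum_iq_i$. This family has load $2x$ and is supported on a chain, so it equals $2\ch x$.
\end{proof}

\subsection{Families with few sets}

If the error term is supermodular, the number of points can be replaced by the number of sets. The proof adds the weights digit by digit, as is done for monotone threshold circuits in \cite{BW}. We use positive digits, so that a point with small load pays nothing at the higher digits.

\begin{pro}\label{pro:few}
Let $\psi\ge0$ be supermodular, and let $\varphi$ be submodular up to $\psi$. If $p$ has load $x$ and at most $s$ sets, where $s\ge2$, then
\[
\varphi^L(x)\le\varphi(p)+C(\log s)\,\psi^L(x).
\]
\end{pro}

\begin{proof}
The function $\psi^L$ is concave \cite{Lovasz}, piecewise linear and homogeneous. So there is $\mu\in\R^n_{\ge0}$ with $\mu\cdot\one_A\ge\psi(A)$ for all $A$ and $\mu\cdot x=\psi^L(x)$. A round applied to a family with load $z$ then increases $\varphi$ by at most $\mu\cdot z$.

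By continuity and homogeneity, we may assume that $p$ has integer weights. Every positive integer has a finite expansion in base $s$ with digits in $\{1,\dots,s\}$. Hence $p=\sum_{j\ge0}s^jp_j$, where $p_j$ has weights in $\{0,\dots,s\}$ and $\supp p_{j+1}\subset\supp p_j$. Let $z^j\le s^2$ be the load of $p_j$, and put
\[
x^j=\sum_{i<j}s^iz^i,\qquad a_j=\sum_{i<j}s^i,\qquad w^j=(x^j-a_j)_+ .
\]
Then $x^j\le s^2a_j<s^{j+2}$, and $x^j\ge a_j$ on $\supp z^j$. It follows that $\min\{x^{j+1},a_j\}=\min\{x^j,a_j\}$ and $(x^{j+1}-a_j)_+=w^j+s^jz^j$. Splitting the level sets at height $a_j$, we get
\[
\varphi^L(x^{j+1})-\varphi^L(x^j)=\varphi^L(w^j+s^jz^j)-\varphi^L(w^j).
\]

For $t\in[0,1)$, the family $\ch{\lfloor s^{-j}w^j+t\rfloor}+p_j$ has integer weights with sum at most $2s^2$. So it can be sorted in $O(\log s)$ rounds. Integrate the resulting inequality for $\varphi$ over $t$, using the identity $\int_0^1\ch{\lfloor w+t\rfloor}\,dt=\ch w$, and multiply by $s^j$. This gives
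\[
\varphi^L(x^{j+1})-\varphi^L(x^j)\le s^j\varphi(p_j)+C(\log s)\,\mu\cdot(x^{j+1}-a_j)_+ .
\]

Summing over $j$ proves the proposition, provided that $\sum_j(x^{j+1}_u-a_j)_+\le5x_u$ for each $u$. To check this, let $x_u>0$ and let $r$ be the last index with $a_r<x_u$. The terms with $j>r$ vanish, and those with $r-2\le j\le r$ are at most $x_u$ each. For $j\le r-3$ we have $x_u^{j+1}\le s^2a_{j+1}\le a_{j+3}\le2^{j+3-r}x_u$, so these terms add up to at most $2x_u$.
\end{proof}

\section{Min-max inequalities for piecewise multilinear extensions}\label{sec:minmax}

Let $T_n\le C\log n$ be the least number of rounds that suffices for all families on at most $n$ points. Treating cells as points, we see that $T_{\nu(p)}$ rounds suffice for $p$.

\subsection{The bilinear case}

We regard $\phi\in\R^m$ as the modular function $B\mapsto\phi\cdot\one_B$, and similarly on $V_1$. Definition \ref{def:defect} says that one round on $V_1$ is paid for by raising $\lambda$ by $\eps_1$, and one round on $V_2$ by lowering it by $\eps_2$. Iterating this, for families $p,q$ with loads $x,y$ we get
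\begin{align}
h_{\lambda+\eps_1T_n}(\ch x,B)&\le h_\lambda(p,B)&&\text{if }\lambda,\ \lambda+\eps_1T_n\in I,\label{eq:transfer1}\\
h_{\lambda-\eps_2T_m}(A,\ch y)&\ge h_\lambda(A,q)&&\text{if }\lambda,\ \lambda-\eps_2T_m\in I.\label{eq:transfer2}
\end{align}
Here $n$ and $m$ may be replaced by any upper bounds for $\nu(p)$ and $\nu(q)$.

\begin{lemma}\label{lem:alternative}
Suppose that $\Delta_1,\Delta_2\ge0$ have the following properties, for all nonzero families $p,q$ and all modular $\phi$.
\begin{enumerate}[(P1)]
\item If $\lambda,\lambda+\Delta_1\in I$ and $h_\lambda(p,\cdot)\le\phi$, then $h_{\lambda+\Delta_1}(\ch x,\cdot)\le\phi$ for some $x\in\R^n_{\ge0}\setminus\{0\}$.
\item If $\lambda,\lambda-\Delta_2\in I$ and $h_\lambda(\cdot,q)\ge\phi$, then $h_{\lambda-\Delta_2}(\cdot,\ch y)\ge\phi$ for some $y\in\R^m_{\ge0}\setminus\{0\}$.
\end{enumerate}
Then $v^+\le v^-+\Delta_1+\Delta_2$.
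\end{lemma}

\begin{proof}
Otherwise there is $\lambda$ with $v^-<\lambda-\Delta_2$ and $\lambda+\Delta_1<v^+$. Apply von Neumann's minimax theorem to the matrix $(h_\lambda(A,B))_{A,B\ne\varnothing}$.

If its value is at most $0$, there is $p\ne0$ with $h_\lambda(p,\cdot)\le0$. By (P1) there is $x\ne0$ with $f^Q(x,y)\le(\lambda+\Delta_1)g^Q(x,y)$ for all $y$. So $v^+\le\lambda+\Delta_1$, a contradiction.

If its value is positive, there are $q$ and $t>0$ with $h_\lambda(A,q)\ge t\,\#A$ for all $A$. By (P2) there is $y$ with $h_{\lambda-\Delta_2}(A,\ch y)>0$ for all $A\ne\varnothing$. Adding a small multiple of $\one$, we may take $y\in\R^m_+$. So $v^-\ge\lambda-\Delta_2$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:transfer1} and \eqref{eq:transfer2}, Lemma \ref{lem:alternative} applies with $\Delta_1=\eps_1T_n$ and $\Delta_2=\eps_2T_m$. This gives \eqref{eq:main}. The statement on cells is the case $k=l=1$ of the upper bound in Theorem \ref{thm:multi}, which is proved in Section \ref{sec:multi}.
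\end{proof}

\subsection{Ground sets of different sizes}

The second player has $2^m-1$ sets to choose from. The next lemma shows that, at a small cost, $m+1$ sets suffice for the first player.

\begin{lemma}\label{lem:sparse}
Let $\lambda$ and $\lambda'=\lambda+\eps_2T_m$ lie in $I$. Suppose that $p\ne0$ and $h_\lambda(p,\cdot)\le\phi$, where $\phi\in\R^m$. Then there are a family $p'\ne0$, supported on at most $m+1$ sets of $\supp p$, and vectors $\phi_A\in\R^m$ such that
\[
h_{\lambda'}(A,\cdot)\le\phi_A\quad(A\in\supp p'),\qquad\sum_Ap'(A)\phi_A=\phi .
\]
In particular, $h_{\lambda'}(p',\cdot)\le\phi$.
\end{lemma}

\begin{proof}
We first solve this linear system for the $\phi_A$ with $p$ in place of $p'$. If it had no solution, Farkas' lemma would give families $q_A$ on $V_2$, for $A\in\supp p$, with a common load $y$ and
\[
\sum_Ap(A)\,h_{\lambda'}(A,q_A)>\phi\cdot y .
\]
But by \eqref{eq:transfer2}, the left side is at most $h_\lambda(p,\ch y)\le\phi\cdot y$. So the vectors $\phi_A$ exist, and Carath\'eodory's theorem in $\R^m$ gives $p'$.
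\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
If $N=1$, then $v^+=v^-$. Suppose that $2\le m\le n$. Property (P2) holds with $\Delta_2=\eps_2T_m$, so it remains to verify (P1) with a suitable $\Delta_1$. Given $p$ and $\phi$, take $p'$ and $\phi_A$ from Lemma \ref{lem:sparse}.

If $g$ is supermodular in each component, apply Proposition \ref{pro:few} to $p'$, with $\varphi=h_{\lambda'}(\cdot,B)$ and $\psi=\eps_1g(\cdot,B)$ for each $B$. The load of $p'$ then satisfies (P1) with $\Delta_1=\eps_2T_m+C\eps_1\log(m+1)$.

For arbitrary $g$, start from the list of at most $m+1$ pairs $(p'(A)[A],\,p'(A)\phi_A)$. We maintain a list of pairs $(p_i,\phi_i)$ and a level $\kappa$, initially $\lambda'$, with three properties: each $p_i$ is nonzero and supported on a chain of at most $m+1$ sets; $h_\kappa(p_i,\cdot)\le\phi_i$; and $\sum_i\phi_i=\phi$.

Add the members of the list two by two. Each sum $p_i+p_j$ has at most $(m+2)^2$ cells. Uncross it by \eqref{eq:transfer1}, and shorten the resulting chain by Lemma \ref{lem:sparse}. This raises $\kappa$ by $\eps_1T_{(m+2)^2}+\eps_2T_m$. An unmatched member keeps its inequality because $g\ge0$. After $\lceil\log(m+1)\rceil$ stages a single chain remains. So (P1) holds with $\Delta_1\le C(\eps_1+\eps_2)\log^2m$.

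These arguments use only $g\ge0$ and the inequalities of Definition \ref{def:defect}. Exchanging the two variables and replacing $(f,I)$ by $(-f,-I)$ exchanges (P1) and (P2). This settles the case $2\le n\le m$.
\end{proof}

\subsection{The multilinear case}\label{sec:multi}

We first make the components independent by repeated recombination, as in population genetics (compare \cite{RRSi}). Then we uncross each component.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:multi}]
Since $g$ is positive, $f^M/g^M$ is continuous on tuples of nonzero nonnegative vectors. So both players may use all such tuples.

Let $(p,q)$ be a mixed saddle point with value $v$. For any $x^1,\dots,x^k$, some $B\in\supp q$ satisfies $h_v(\ch{x^1},\dots,\ch{x^k},B)\ge0$. Thus $v\le v^+$, and likewise $v^-\le v$. Put
\[
\Delta=\eta_1\lceil\log k'\rceil+\sum_{i\le k}\eps_iT_{\nu_i}.
\]
By symmetry it suffices to show that $v^+\le v+\Delta$. Suppose not. Then $[v,v+\Delta]\subset I$.

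Let $\pi$ be the probability distribution proportional to $p(A)\omega(A)$. Then $\mathbb E_\pi[h_v(A,B)/\omega(A)]\le0$ for all $B$. Draw $A$ and $A'$ independently from $\pi$, and swap the components in a set $S$ of indices. Each new tuple has law $\pi_S\otimes\pi_{S^c}$, the product of the two marginals. By \eqref{eq:exchange}, this law satisfies the same inequality with $v+\eta_1$ in place of $v$.

Give the nonconstant components distinct binary labels of length $\lceil\log k'\rceil$. Repeat the step once for each digit, with $S$ the set of components in which that digit is $1$. The final law is the product of the marginals $\pi_1,\dots,\pi_k$. So the families $p_i=\pi_i/\omega_i$ satisfy
\[
h_{v+\eta_1\lceil\log k'\rceil}(p_1,\dots,p_k,B)\le0\qquad\text{for all }B.
\]
The family $p_i$ has $\nu_i$ cells. Let $x^i$ be its load. Uncrossing $p_1,\dots,p_k$ in turn, as in \eqref{eq:transfer1}, gives $h_{v+\Delta}(\ch{x^1},\dots,\ch{x^k},B)\le0$ for all $B$. Hence $v^+\le v+\Delta$, a contradiction.
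\end{proof}

\section{Sharpness and a converse}\label{sec:sharp}

In this section $g$ is positive, so each vector may be taken in the closed probability simplex. The examples are built from the function $t\log t$, the classical source of logarithmic errors in approximate additivity (Ribe \cite{Ribe}). For $a,b\ge0$,
\[
(a+b)\log(a+b)-(a+b)\le a\log a+b\log b\le(a+b)\log(a+b).
\]
It follows that $E(A)=\#A\log\#A$ is submodular up to $A\mapsto\#A$.

\subsection{The bilinear case}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
First let $V_1=V_2=U$ with $\#U=N$. Put $K=(\alpha+\beta)N^2\log N$ and
\[
f(A,B)=\alpha E(A)\,\#B-\beta\,\#A\,E(B)+K\Big(\#(A\cap B)-\frac{\#A\,\#B}N\Big).
\]
Then $\eps_1\le\alpha$ and $\eps_2\le\beta$. For probability vectors $x,y$ we have $g^Q(x,y)=1$ and
\[
f^Q(x,y)=\alpha E^L(x)-\beta E^L(y)+K(x\cdot y-1/N),\qquad E^L(x)\ge N(\min x)\log N .
\]

Given $x$, take $y=\one_{\{j\}}$ with $x_j=\max x$. Since $1-N\min x\le N^2(\max x-1/N)$, we get $f^Q(x,y)\ge\alpha\log N$. Given $y$, take $x=\one_{\{j\}}$ with $y_j=\min y$. Then
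\[
f^Q(x,y)\le-\beta N(\min y)\log N-\frac KN(1-N\min y)\le-\beta\log N .
\]
So $v^+\ge\alpha\log N$ and $v^-\le-\beta\log N$.

If $V_1\supsetneq U=V_2$, use $f(A\cap U,B)+(\alpha\log N)\,\#(A\setminus U)\,\#B$. The defects do not increase. The new quotient is a convex combination of the old one and $\alpha\log N$, with coefficients depending only on $x$. So both bounds remain true. If $V_2\supsetneq U=V_1$, use $f(A,B\cap U)-(\beta\log N)\,\#A\,\#(B\setminus U)$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Adding $c$ does not change the defects, so the upper bound follows from Theorem \ref{thm:main}.

For the lower bound, let $x^0,y^0$ be positive probability vectors, and let $p$ have load $x^0$. Choose an $n\times n$ matrix $M$ with left kernel $\R x^0$ and right kernel $\R y^0$. Put $f_t(A,B)=f(A,B)+t\,\one_A^\top M\one_B$. We claim that
\[
\liminf_{t\to\infty}v^+(f_t,g)\ge\frac{f^Q(x^0,y^0)}{g^Q(x^0,y^0)},\qquad
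\limsup_{t\to\infty}v^-(f_t,g)\le\frac{f(p,\ch{y^0})}{g^Q(x^0,y^0)} .
\]

For $x$ in a small neighborhood of $x^0$, take $y=y^0$, so that the added term vanishes. For $x$ outside it, $M^\top x$ is nonzero and orthogonal to $y^0$. By compactness, its largest entry is bounded below by a positive constant. Taking for $y$ the corresponding unit vector makes the quotient tend to $+\infty$ uniformly. This proves the first inequality.

For $y$ in a small neighborhood of $y^0$, some $A\in\supp p$ gives a quotient at most
\[
\frac{f_t(p,\ch y)}{g(p,\ch y)}=\frac{f(p,\ch y)}{g^Q(x^0,y)} .
\]
For $y$ outside it, the smallest entry of $My$ is bounded above by a negative constant. So a unit vector $x$ makes the quotient tend to $-\infty$ uniformly. This proves the second inequality.

Hence the supremum of the gaps is at least $\big(f(\ch{x^0},\ch{y^0})-f(p,\ch{y^0})\big)/g^Q(x^0,y^0)$. By homogeneity and continuity, this holds for every family $p\ne0$ with load $x^0$ and every $y^0\in\R^n_{\ge0}\setminus\{0\}$. Taking $p=[A]+[A']$ and $y^0=\one_B$ gives $\eps_1$, by \eqref{eq:eps-modular}. The argument for $\eps_2$ is symmetric.
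\end{proof}

\subsection{The multilinear case}

\begin{proof}[Proof of the sharpness in Theorem \ref{thm:multi}]
Let $k=l\le n$, and prescribe $\alpha_1,\dots,\alpha_{2k},\beta_1,\beta_2\ge0$. Take $g=\prod_i\#A_i\,\#B_i$, and let all the factors $\omega_i$ be the cardinality. Choose $a_i\in A_i$ uniformly and independently, and let $\mathcal H(A)$ be the expected entropy of the empirical distribution of $a_1,\dots,a_k$. Define $f$ by
\begin{align*}
\frac fg(A,B)={}&\sum_{i=1}^k\big(\alpha_i\log\#A_i-\alpha_{k+i}\log\#B_i\big)+\beta_1\mathcal H(A)-\beta_2\mathcal H(B)\\
&+K\sum_{i=1}^k\Big(\frac{\#(A_i\cap B_i)}{\#A_i\,\#B_i}-\frac1n\Big).
\end{align*}

As a function of $A_i$, we have $g=c\,\#A_i$ for a constant $c$, and $h_\lambda-c\alpha_iE$ is modular. The components $B_i$ are similar, so $\eps_i\le\alpha_i$ for all $i$. In \eqref{eq:exchange}, a swap affects only the terms $\mathcal H$. It preserves the average of the two empirical distributions. If this average has entropy $\bar H$, then the sum of the two entropies lies in $[2\bar H-2,2\bar H]$ both before and after the swap. Hence $\eta_1\le\beta_1$, and similarly $\eta_2\le\beta_2$.

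For probability vectors $x^i,y^i$, the quotient $f^M/g^M$ is the expectation of $f/g$ over independent components, where $A_i=S$ with probability $\#S\cdot\ch{x^i}(S)$, and likewise for $B_i$. Then $a_i$ has law $x^i$, and the last term becomes $K\sum_i(x^i\cdot y^i-1/n)$.

If all $x^i$ are close to uniform, let the second player take every $B_i=\{j\}$, where $\sum_ix^i_j\ge k/n$. The terms depending only on $B$ vanish, and the last term is nonnegative. Otherwise let $B_i$ consist of one point where $x^i$ is largest. Then the last term tends to $+\infty$ uniformly as $K\to\infty$. The same argument applies to the first player, with minima in place of maxima. Therefore
\[
\liminf_{K\to\infty}(v^+-v^-)\ge\sum_{i=1}^{2k}\alpha_i\log n+(\beta_1+\beta_2)\,\mathcal H(V,\dots,V).
\]

The entropy of a distribution $\pi$ is at least $-\log\sum_j\pi_j^2$. By Jensen's inequality and $n\ge k$,
\[
\mathcal H(V,\dots,V)\ge-\log\Big(\frac1k+\frac{k-1}{kn}\Big)\ge\log\frac{k^2}{2k-1}\ge\frac25\log k .
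\]
So for large $K$ the gap is at least $\frac13\big(\sum_i\alpha_i\log n+(\beta_1+\beta_2)\log k\big)$.
\end{proof}

\begin{remark}
Theorems \ref{thm:main}--\ref{thm:sharp} determine the largest bilinear gap up to an absolute factor in two settings: for all $g$ when $n=m$, and for all $n,m$ when $g$ is supermodular in each component. We do not know whether the factor $\log^2N$ in Theorem \ref{thm:min} can be replaced by $\log N$ for arbitrary $g$ and very unequal $n,m$. Nor have we determined the best constant $C$; ours is large because it comes from \cite{AKS}.
\end{remark}

\end{document}
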